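\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ls}{\lesssim}
\newcommand{\mn}[1]{\langle #1\rangle}
\newcommand{\Lip}{{W^{1,\infty}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Spectral convergence of diffusion maps:\\ sharp error bounds on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

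\begin{abstract}
Diffusion maps estimates the eigendata of a weighted Laplacian on a $d$-dimensional manifold from $M$ sample points and a kernel of variance $\eps$. We bound its sampling error on any closed manifold, for Lipschitz densities and for both standard and Sinkhorn weights, whenever the local sample size $N=M\eps^{d/2}$ exceeds a multiple of $\log M$. The eigenvalue error is $O(M^{-1/2}+N^{-1})$. For $d\ge3$ the uniform eigenfunction error is $O((\eps\log M/N)^{1/2}+N^{-1})$. The best earlier bounds were of order $N^{-1/2}$. On the flat torus we compute the coefficient of $N^{-1}$ and show that no term can be improved.

We also bound the bias at low regularity. For $d\ge3$ the overall rate improves, up to logarithms, from $M^{-2/(d+4)}$ to $M^{-2/(d+2)}$. With Sinkhorn weights and the heat kernel it improves from $M^{-4/(d+12)}$ to $M^{-1/2}+M^{-4/(d+4)}$ for eigenvalues. The eigenfunctions then converge at the minimax rate for densities of every smoothness $s\in[1,3]$, which is $(\log M/M)^{4/(d+6)}$ when $s=3$.
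\end{abstract}

\section{Introduction}

One way to learn the shape of a data set is to run a random walk on it and examine the slowest modes of the walk. These modes supply coordinates for dimension reduction and features for clustering. In the diffusion maps algorithm \cite{CL}, one starts from points $x^1,\dots,x^M$ drawn independently from a density $\rho$ on a $d$-dimensional manifold, and from a Gaussian kernel $k$ of variance $\eps$. One then forms the matrices
\begin{equation}\label{eq:matrix}
\mathsf K=\big(\tfrac1M k(x^i,x^l)\big)_{i,l},\qquad \mathsf P=\diag(\mathsf Ku)^{-1}\,\mathsf K\,\diag(u).
\end{equation}
The standard weights are $u=(\mathsf K1)^{-\alpha}$ with $\alpha\in[0,1]$. The leading eigendata of $\mathsf P$ then approximate those of $e^{\eps\calL}$, where
\begin{equation}\label{eq:L}
\calL=\tfrac12\Delta+(1-\alpha)\nabla\log\rho\cdot\nabla .
\end{equation}
The Sinkhorn weights solve $u=1/(\mathsf Ku)$. They make $\mathsf P$ symmetric and lead to \eqref{eq:L} with $\alpha=\frac12$ \cite{MC,WR,ChL}.

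The error has a bias part, caused by $\eps>0$, and a variance part, caused by $M<\infty$. The latter is governed by the local sample size $N=M\eps^{d/2}$. On the flat torus, Wormell and Reich \cite{WR} bounded the variance error by $\eps^{-1}N^{-1/2}$ up to logarithms. Their overall rates are $M^{-2/(d+8)+o(1)}$ for standard weights and $M^{-4/(d+12)+o(1)}$ for Sinkhorn weights. They observed smaller errors numerically, and expected their rates to extend to curved manifolds.

Several results are now available on general manifolds, for various kernels and normalisations. Up to logarithms, the rate $M^{-1/(d+4)}$ was proved in $L^2$ in \cite{CG} and in $L^\infty$ in \cite{CGL}. For Gaussian kernels, Cheng and Wu \cite{CW} obtained $M^{-2/(d+4)}$ for eigenvalues and $M^{-2/(d+6)}$ for eigenvectors. Garc\'ia Trillos, Li and Venkatraman \cite{GLV} obtained $M^{-2/(d+4)}$ for both when $\rho\in C^{2+\beta}$. Divol \cite{Div} proved a variance bound of order $N^{-1/2}$ under very weak hypotheses, and conjectured that the true $L^2$ eigenvector error is $(\eps/N)^{1/2}$. Central limit theorems for eigenvalues appear in \cite{LGLS,BP}. The expansion in \cite{BP}, for uniform $\rho$, has a remainder of order $\eps^{-2}N^{-1}$ up to logarithms, and neither theorem can be centred at the eigenvalue of $\calL$. Chaubet and Divol \cite{CD} found the minimax rates on a known manifold, using other estimators, and asked whether graph Laplacians attain them.

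Our first aim is to find the true size of the variance error. For eigenvalues it is $M^{-1/2}+N^{-1}$. For eigenfunctions in dimension $d\ge3$ it is $(\eps/N)^{1/2}+N^{-1}$, with a factor $(\log M)^{1/2}$ on the first term in the uniform norm. So, for diffusion maps, the rate conjectured in \cite{Div} holds when $N\gtrsim\eps^{-1}$, and a second term takes over below that. The upper bounds hold on every closed manifold. We prove matching lower bounds, for eigenvalues and in the uniform norm, on the flat torus. We do not treat the sparse regime $N\ll\log M$.

The reason for the gain is that sampling perturbs the \emph{coefficients} of a divergence-form operator by a field of size $N^{-1/2}$ and correlation length $\eps^{1/2}$. The linear response to this field is a sum of independent terms with much cancellation. Everything else is $O(N^{-1})$ in $W^{1,p}$, and hence uniformly when $p>d$. This picture comes from stochastic homogenisation, which was brought to graph Laplacians in \cite{AV,GLV}. The use of a negative norm for the residual is due to \cite{GLV}, and our $W^{1,p}$ perturbation argument is of the type introduced by Meyers \cite{Mey}. We compare the kernel with the heat kernel as in \cite{BN,CW,Wahl}.

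Our second aim is to find the eigenfunction bias for rough densities. We use the representation of the continuum operator as a PDE solution operator, and the time symmetry of the Sinkhorn drift, both from \cite{WR}. Together with the variance bound, this shows that Sinkhorn diffusion maps with the heat kernel is a minimax estimator of eigenfunctions. In that setting this answers the eigenfunction question of \cite{CD} for smoothness up to $3$.

Section \ref{s:notation} fixes notation and Section \ref{s:main} states the results. Section \ref{s:fs} collects function space estimates. Sections \ref{s:weights} and \ref{s:det} study the weights and the operators as $\eps\to0$, and Section \ref{s:data} studies the effect of finite data. The upper bounds are proved in Section \ref{s:spec} and their optimality in Section \ref{s:opt}.

\section{Notation}\label{s:notation}

\subsection{Operators}

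Let $\D$ be a smooth, closed, connected Riemannian manifold of dimension $d$. Let $\mu=\rho\dd x$ be a probability measure with $\rho$ positive and Lipschitz, and let $\mu^M$ be the empirical measure of the sample. We identify a function $f$ with the measure $f\dd x$, and set
\[ h=\eps^{1/2},\qquad N=Mh^d,\qquad \sigma=\rho^{1-\alpha},\qquad \C_t=e^{t\Delta/2},\qquad J=I-\Delta . \]
For Sinkhorn weights, $\alpha$ always means $\frac12$. We allow two kernels $k$:
\begin{itemize}
\item the heat kernel $k^{\rm H}$ of $\C_\eps$, which on the flat torus $(\mathbb R/L\mathbb Z)^d$ is the periodised Gaussian used in \cite{WR};
\item $k^{\rm G}(x,y)=(2\pi\eps)^{-d/2}e^{-|x-y|^2/2\eps}$, when $\D$ is isometrically embedded in a Euclidean space.
\end{itemize}

Write $K\theta(x)=\int k(x,y)\,\theta(\mathrm dy)$ for a finite signed measure $\theta$. The standard weight is $U=(K\mu)^{-\alpha}$, and the Sinkhorn weight is the positive solution of $U\,K(U\mu)=1$. In either case put
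\[ W=U\rho,\qquad \nu=W\dd x,\qquad Pf=\frac{K(f\nu)}{K\nu},\qquad A=\frac{I-P}{\eps},\qquad m(f,g)=\int fg\,K\nu\dd\nu . \]
The operator $P$ is Markov, and is self-adjoint and positive semi-definite for $m$. Replacing $\mu$ by $\mu^M$ defines $U^M$, $\nu^M=U^M\mu^M$, $P^M$, $A^M$ and $m^M$. The operator $P^M$ has the same non-zero eigenvalues as the matrix \eqref{eq:matrix}. The corresponding eigenfunctions are smooth extensions to $\D$ of the eigenvectors.

\subsection{Function spaces}

We write $\|\cdot\|_p$ for the $L^p(\mathrm dx)$ norm and $p'$ for the conjugate exponent. The space $W^{s,\infty}$ is the H\"older space $C^s$ for non-integer $s$, and $C^{s-1,1}$ for integer $s$.

Choose a maximal $h$-separated set $\{z_a\}$ in $\D$, and a partition of unity $\chi_a$ subordinate to the balls $B_a=B(z_a,2h)$ with $|\nabla^i\chi_a|\le C_ih^{-i}$. For a function or vector field $f$ and a signed measure $\theta$, define
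\[ [f]_a=\max_{0\le i\le d}h^i\sup_{B_a}|\nabla^if|,\qquad [\theta]_a^*=h^{-d}\sup\Big\{\Big|\int\chi_af\dd\theta\Big|:[f]_a\le1\Big\}, \]
\[ |f|_p=\Big(h^d\sum_a[f]_a^p\Big)^{1/p},\qquad \mn\theta_p=\Big(h^d\sum_a([\theta]^*_a)^p\Big)^{1/p}, \]
with maxima when $p=\infty$. Thus $|f|_p$ is an $L^p$ norm that also asks for smoothness at scale $h$, while $\mn\theta_p$ ignores structure below that scale. We also use
\begin{align*}
|f|_p^+&=|f|_p+h|\nabla f|_p, & \|f\|_{Y_p}&=\inf_{f=f_1+f_2}\big(\|f_1\|_{W^{1,p}}+h^{-1}\|f_2\|_p\big),\\
\|f\|_{X_p}&=|f|_p+|\nabla f|_p, & \|F\|_{-1,p}&=\sup\{|m(F,g)|:\|g\|_{Y_{p'}}\le1\},
\end{align*}
and $\|F\|_\sharp=\|F\|_1+h^d\|F\|_\infty$. The norms $X_p$ and $Y_p$ are a stronger and a weaker version of $W^{1,p}$. Difference quotients are written $\partial f(x,y)=(f(x)-f(y))/h$. Finally,
\[ \Gamma(r)=\begin{cases}1&d=1,\\ \log(2+r^{-1})&d=2,\\ r^{2-d}&d\ge3,\end{cases}\qquad\qquad \Gamma=\Gamma(h). \]

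\subsection{Eigendata}

Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\calL$. Let $e^{-\eps\lambda_{i,\eps}}$ and $e^{-\eps\lambda^M_{i,\eps}}$ be the eigenvalues of $P$ and $P^M$ in decreasing order. Those of $A$ and $A^M$ are $\tilde\lambda_{i,\eps}$ and $\tilde\lambda^M_{i,\eps}$, where $\tilde\lambda=(1-e^{-\eps\lambda})/\eps$. On bounded sets the map $\lambda\mapsto\tilde\lambda$ has derivative $1+O(\eps)$.

We fix an index $j\ge1$. Let $E_j$ be the eigenspace of $\lambda_j$. Let $E_{j,\eps}$ and $E^M_{j,\eps}$ be spanned by the eigenfunctions of $P$ and $P^M$ whose indices $i$ satisfy $\lambda_i=\lambda_j$. The $m$-orthogonal projection onto $E_{j,\eps}$ is $\Pi$. The distance $d_q(E,E')$ is the largest $L^q$ distance from an $L^q$-unit vector of either space to the other space.

\subsection{Dependency of constants}

The constants $c,C$, and those implicit in $\ls$ and $O(\cdot)$, may depend on $\D$ and its embedding, on $\alpha$, $j$, $s$ and the Lebesgue exponents, on a bound for $\|\log\rho\|_{W^{s,\infty}}$, and on a lower bound for the distance from $\lambda_j$ to the rest of the spectrum. Here $s=1$ unless stated otherwise. We always assume $\eps\le\eps_0$, where $\eps_0>0$ has the same dependence. The symbols $O_P$ and $o_P$ denote orders in probability.

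\section{Main results}\label{s:main}

Unless stated otherwise, the results cover both kernels and both kinds of weights. Given $q\in[2,\infty]$, put $\ell=\log M$ if $q=\infty$ and $d\ge2$, and $\ell=0$ otherwise.

\begin{theorem}[Variance error]\label{t:var}
There is a constant $C_1$ such that, if $t\ge1$ and $N\ge C_1(t+\log M)$, then with probability at least $1-e^{-t}$,
\[ |\lambda^M_{j,\eps}-\lambda_{j,\eps}|\ls\sqrt{\frac tM}+\frac tN,\qquad d_q(E^M_{j,\eps},E_{j,\eps})\ls\sqrt{\frac{\Gamma\,(t+\ell)}M}+\frac tN . \]
\end{theorem}

For $d\ge3$ we have $\Gamma/M=\eps/N$.

\begin{theorem}[Bias error]\label{t:bias}
For Sinkhorn weights with the kernel $k^{\rm H}$, let $s\in[1,3]$. In all other cases let $s=1$. Put $s'=\min\{s,2\}$. If $\rho\in W^{s,\infty}$, then
\[ |\lambda_{j,\eps}-\lambda_j|\ls\eps^{s'},\qquad d_q(E_{j,\eps},E_j)\ls\eps^{(s+1)/2}. \]
\end{theorem}

The symbols $s$ and $s'$ keep this meaning throughout. Adding the two bounds gives the overall rates.

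\begin{corollary}\label{c:rates}
Under the hypotheses of Theorem \ref{t:bias}:
\begin{enumerate}[(a)]
\item If $\eps=M^{-2/(2s'+d)}$, then $\lambda^M_{j,\eps}-\lambda_j=O_P(M^{-1/2}+M^{-2s'/(2s'+d)})$.
\item If $\eps=((1+\ell)/M)^{2/(2s+d)}$, then
\[ d_q(E^M_{j,\eps},E_j)=\begin{cases}O_P\big(((1+\ell)/M)^{(s+1)/(2s+d)}\big)&d\ge3,\\ O_P\big((\Gamma\,(1+\ell)/M)^{1/2}\big)&d\le2.\end{cases} \]
\end{enumerate}
\end{corollary}

For $d\ge3$ and $s=1$ the exponent is $2/(d+2)$ in both parts. This case includes the kernel $k^{\rm G}$, which needs no knowledge of the manifold. For $d\ge3$, $s\in[2,3]$ and $q<\infty$, part (b) is the minimax rate of \cite{CD}.

The next theorem identifies both terms of the eigenvalue error. For $\eta\in\mathbb R^d$ let $\hat k=e^{-|\eta|^2/2}$. Let $\hat\zeta=1/(1+\hat k)$ for Sinkhorn weights and $\hat\zeta=1-\alpha\hat k$ for standard weights. Define
\[ \gamma=\int_{\mathbb R^d}\eta_1^2\,\hat\zeta^2\,\hat k\,\frac{1+\hat k}{1-\hat k}\,\frac{\mathrm d\eta}{(2\pi)^d},\qquad
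\gamma'=\begin{cases}0&\text{(Sinkhorn)},\\[2pt] \dfrac{1-2\alpha-\alpha(1-\alpha)2^{-d/2}+\alpha^23^{-d/2}}{(2\pi)^{d/2}}&\text{(standard)}.\end{cases} \]
For Sinkhorn weights, $\gamma=(2\pi)^{-d/2}\sum_{n\ge1\text{ odd}}n^{-1-d/2}$.

\begin{theorem}[Expansion of the variance error]\label{t:exp}
Let $\lambda_j$ be simple, with eigenfunction $\phi$ normalised by $\int\phi^2\sigma^2\dd x=1$, and put $\Theta=|\nabla\phi|^2-2\lambda_j\phi^2$. Let $M\to\infty$ and $\eps\to0$ with $N\ge2C_1\log M$. Then
\[ \lambda^M_{j,\eps}-\lambda_{j,\eps}=\frac{1-\alpha}M\sum_{i=1}^M(\rho^{1-2\alpha}\Theta)(x^i)+o_P(M^{-1/2})+O_P(N^{-1}), \]
and the summands have mean zero. On the flat torus with the kernel $k^{\rm H}$, the last term equals
\[ -\frac1{2N}\int\rho^{1-2\alpha}\big(\gamma|\nabla\phi|^2-\gamma'\Theta\big)\dd x+o_P(N^{-1}). \]
\end{theorem}

The function $\Theta$ is negative where $|\phi|$ is largest. So for Sinkhorn weights on the torus both terms are present, for every density. If moreover $d\le3$, $\rho\in W^{2,\infty}$ and $M^{-1/d}\ll\eps\ll M^{-1/4}$, Theorems \ref{t:bias} and \ref{t:exp} give a central limit theorem centred at the true eigenvalue:
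\[ \sqrt M\,(\lambda^M_{j,\eps}-\lambda_j)\Rightarrow\mathcal N\Big(0,\tfrac14\int\Theta^2\dd\mu\Big). \]
This limit holds for Sinkhorn weights with $k^{\rm H}$ on any closed manifold.

\begin{theorem}[Lower bounds for eigenfunctions]\label{t:low}
Consider Sinkhorn weights with $k^{\rm H}$ on the flat torus. Let $\lambda_j$ be simple and $q=\infty$.
\begin{enumerate}[(a)]
\item Let $\rho$ be non-constant. Let $M\to\infty$ with $N\ge2C_1\log M$ and $\eps\le M^{-c_0}$ for some $c_0>0$. Then the ratio of $d_\infty(E^M_{j,\eps},E_{j,\eps})$ to $\sqrt{\Gamma\,(1+\ell)/M}+N^{-1}$, and its reciprocal, are both $O_P(1)$.
\item Let $\rho$ be smooth, and let $\mathcal U$ be a neighbourhood of $\rho$ among $W^{s,\infty}$ densities. There is $c>0$ such that, for large $M$, every estimator $\hat E$ satisfies
\[ d_\infty(\hat E,E_j)\ge c\,(\log M/M)^{(s+1)/(2s+d)} \]
with probability at least $\frac13$ under some density in $\mathcal U$. Here $E_j$ is the eigenspace for that density.
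\end{enumerate}
\end{theorem}

Simplicity holds, for example, for $j=1$ and $\rho\propto1+\delta\cos(4\pi x_1/L)$ with $\delta\ne0$ small.

\begin{remark}
For $d\ge3$ the exponent $(s+1)/2$ in Theorem \ref{t:bias} cannot be raised. A larger exponent, combined with Theorem \ref{t:var}, would contradict Theorem \ref{t:low}(b). In particular, the eigenspace bias $O(\eps^2)$ stated in \cite[Theorem 3.3(b)]{WR} for all $s>2$ cannot hold with uniform constants when $s<3$. The eigenvalue bias $O(\eps^2)$ stated there is confirmed by Theorem \ref{t:bias}. We do not rely on either statement.
\end{remark}

\section{Function space results}\label{s:fs}

We use the following standard facts about closed manifolds; see \cite{BGV,Tay}. Let $G(x,y)=h^{-d}\exp(-c\dist(x,y)^2/h^2)$, where $c>0$ may decrease from line to line. Gaussian bounds, the short-time expansion of the heat kernel, and $|x-y|^2=\dist^2+O(\dist^4)$ give, for both kernels,
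\begin{equation}\label{eq:kernel}
h^{i+l}|\nabla_x^i\nabla_y^lk|\ls G,\qquad k\gtrsim h^{-d}\ \text{ if }\dist(x,y)\le2h,\qquad |k-k^{\rm H}|\ls\eps G .
\end{equation}
For $t>0$ and $1\le p\le\infty$ we have $\|\nabla^i\C_t\|_{L^p\to L^p}\ls t^{-i/2}$. For $t\le1$ and $1\le s\le3$,
\begin{equation}\label{eq:heat}
\|(I-\C_t)f\|_\infty\ls t^{s'/2}\|f\|_{W^{s,\infty}},\qquad \|(I-\C_t)f\|_\Lip\ls t^{(s-1)/2}\|f\|_{W^{s,\infty}} .
\end{equation}
For $1<p<\infty$, $J^{-1/2}$ maps $W^{-1,p}$ to $L^p$ and $L^p$ to $W^{1,p}$. The operator $J^{-1}$ maps $L^\infty$ to $C^{1,3/4}$. Its kernel is $O(\Gamma(\dist))$, with gradient $O(\dist^{1-d})$. Splitting the integral at distance $h$ gives
\begin{equation}\label{eq:green}
\|J^{-1}F\|_\infty\ls\Gamma\|F\|_\sharp,\qquad \|J^{-1}F\|_\Lip\ls h^{1-d}\|F\|_\sharp .
\end{equation}
Since $\rho$ is Lipschitz, the eigenfunctions of $\calL$ lie in $W^{2,p}$ for all $p<\infty$.

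\begin{lemma}\label{l:calc}
Let all exponents lie in $[1,\infty]$, with $1/p=\sum_i1/p_i$.
\begin{enumerate}[(a)]
\item We have $|fg|_p\ls|f|_{p_0}|g|_{p_1}$, and likewise for $|\cdot|^+$. Also $\mn{f\theta}_p\ls\mn\theta_{p_0}|f|_{p_1}$, $|\theta(\D)|\ls\mn\theta_1$ and $\mn f_p\ls\|f\|_p\ls|f|_p$.
\item For $n\in\{0,1,2\}$, the function $H(x)=\int k(x,y)\prod_{i=1}^n\partial f_i(x,y)\,\theta(\mathrm dy)$ satisfies
\[ |H|_p^+\ls\mn\theta_{p_0}\prod_{i=1}^n|\nabla f_i|_{p_i}. \]
\item $\big\|\int G(\cdot,y)|\partial f(\cdot,y)|\dd y\big\|_p\ls\|f\|_{Y_p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the Leibniz rule and H\"older's inequality.

For (b), let $r_{ab}=\dist(z_a,z_b)/h$, and for a sequence $v$ put $\bar v_a=\sum_be^{-r_{ab}}v_b$. By the Schur test, $v\mapsto\bar v$ is bounded on every $\ell^p$. Integrating $\nabla f$ along a minimising geodesic shows that on $B_a\times B_b$,
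\[ |\partial f|\ls\sum_{c:\ r_{ac}\le r_{ab}+8}[\nabla f]_c\ls e^{r_{ab}}\,\overline{[\nabla f]}_a . \]
The same bound holds for $h^i$ times the derivatives of $\partial f$ of order $i\le d+1$. Insert $\sum_b\chi_b(y)$ into the integral and use \eqref{eq:kernel}. The Gaussian decay absorbs the exponential factors, so
\[ [H]_a+h[\nabla H]_a\ls\overline{[\theta]^*}_a\prod_i\overline{[\nabla f_i]}_a . \]
H\"older's inequality finishes (b).

For (c), the Schur test gives the bound $h^{-1}\|f\|_p$. To get the bound $\|\nabla f\|_p$, write $y=\exp_xv$ and integrate $\nabla f$ along the geodesic. Then apply Jensen's inequality and the invariance of Liouville measure under the geodesic flow.
\end{proof}

\begin{lemma}\label{l:R0}
Let $1\le\Lambda\le\eps^{-1}$, $\tau=(1+\eps\Lambda)^{-1}$ and $R_0=(\Lambda+\eps^{-1}(I-\C_\eps))^{-1}$. Then $R_0=\eps\tau I+J^{-1}S_0$, where $S_0$ is a function of $\Delta$. For $1\le p\le\infty$, with constants independent of $\Lambda$,
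\[ \|S_0F\|_p\ls\|F\|_p,\qquad \|R_0F\|_{Y_p}\ls(h+\Lambda^{-1/2})\|F\|_p . \]
\end{lemma}

\begin{proof}
We have $R_0=\eps\tau I+R_1$ with $R_1=\eps\sum_{n\ge1}\tau^{n+1}\C_{n\eps}$. On $L^p$, $\|R_1\|\le\Lambda^{-1}$ and $\|\nabla R_1\|\ls\eps\sum_n\tau^n(n\eps)^{-1/2}\ls\Lambda^{-1/2}$. Taylor's formula gives
\[ \tfrac\eps2\Delta\C_{n\eps}=\C_{(n+1)\eps}-\C_{n\eps}+O(n^{-2}) \]
in operator norm. Summation by parts then bounds $\Delta R_1$. Take $S_0=JR_1$.
\end{proof}

\section{Convergence of weights as $\eps\to0$}\label{s:weights}

One stability lemma controls the Sinkhorn weights in both limits.

\begin{lemma}\label{l:sink}
Let $c\le\bar W\le C$. Put $\bar U=1/K\bar W$, $\bar\mu=\bar W\,K\bar W\dd x$ and $\bar Pf=\bar UK(f\bar W)$. Let $1\le p\le\infty$.
\begin{enumerate}[(a)]
\item The operator $(I+\bar P)^{-1}$ is uniformly bounded for $\|\cdot\|_p$ and for $|\cdot|_p$.
\item If $\bar\mu+\xi$ is a positive measure and $\mn\xi_\infty$ is small enough, then its Sinkhorn weight is $\bar U(1+v)$, where
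\[ |v|_p\ls\mn\xi_p,\qquad \big|v+(I+\bar P)^{-1}[\bar UK(\bar U\xi)]\big|_p\ls\mn\xi_{2p}^2 . \]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Markov kernels of $\bar P$ and $\bar P^2$ are both at least $ch^{-d}$ when $\dist(x,y)\le h$. Hence $\|\bar P-\bar P^2\|\le2-c$ on $L^\infty$. By self-adjointness and interpolation the same holds on $L^p(\bar\mu)$. The right side of
\[ (I+\bar P)(I-\tfrac12\bar P)=I+\tfrac12(\bar P-\bar P^2) \]
is therefore uniformly invertible. For $|\cdot|_p$, use $(I+\bar P)^{-1}=I-\bar P(I+\bar P)^{-1}$ and $|\bar Pf|_p\ls\|f\|_p$.

(b) With $\Xi f=\bar UK(\bar Uf\xi)$, the Sinkhorn equation reads
\[ (I+\bar P)v=-\Xi1-\big\{\Xi v+v\bar Pv+v\,\Xi(1+v)\big\}. \]
By (a) and Lemma \ref{l:calc}, this is a fixed point equation for a contraction of the ball $|v|_\infty\le C\mn\xi_\infty$. The fixed point satisfies $|v|_p\ls\mn\xi_p+\mn\xi_\infty|v|_p$, which gives the first bound. The term in braces is then $O(\mn\xi_{2p}^2)$ in $|\cdot|_p$.

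The weight is unique. Indeed, the ratio $f$ of two weights satisfies $f\,P'f=1$ for a Markov operator $P'$ with positive kernel. Such an operator strictly decreases $\max f/\min f$ on the support unless $f$ is constant there.
\end{proof}

\begin{lemma}\label{l:W}
For both kernels, $W=\sigma+O(h)$ and $|U|_\infty\ls1$. The functions $W$ for $k^{\rm G}$ and $k^{\rm H}$ differ by $O(\eps)$. For $k^{\rm H}$ and $\rho\in W^{s,\infty}$, put
\[ W_t=\C_tW,\qquad w_t=\log(W_t/\sigma),\qquad Z_t=W_tW_{\eps-t}-\sigma^2\qquad(0\le t\le\eps). \]
Then $\|\nabla w_t\|_\infty\ls h^{s-1}$, and
\begin{equation}\label{eq:Z}
Z_t=a_1\Delta F_1+a_2\Delta F_2+O(h^{s+1}),\qquad \|a_i\|_\Lip\ls1,\quad\|F_i\|_\Lip\ls h^{s+1}.
\end{equation}
For Sinkhorn weights, with $W^\flat=2(I+\C_\eps)^{-1}\sigma$,
\begin{equation}\label{eq:Zs}
Z_t=-\sigma\,(I-\C_t)(I-\C_{\eps-t})W^\flat+O(h^{2s'}).
\end{equation}
\end{lemma}

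\begin{proof}
We will use that $2s'\ge s+1$ and $I-\C_t=-\frac12\Delta\int_0^t\C_{t'}\dd t'$. We also note that, once $W_t=\sigma+O(h^{s'})$ is known,
\begin{equation}\label{eq:lin}
Z_t=\sigma(W_t+W_{\eps-t}-2\sigma)+O(h^{2s'}).
\end{equation}

For standard weights the first claims follow from \eqref{eq:kernel}. With $k^{\rm H}$, the function $W=\rho(\C_\eps\rho)^{-\alpha}$ is bounded in $\Lip$, and hence so is $W_t$. Taylor expansion gives $W=\sigma+\alpha\rho^{-\alpha}(I-\C_\eps)\rho+O(\eps)$. The commutator of $\C_t$ with a Lipschitz function is $O(h)$ on $L^\infty$, so
\[ W_t-\sigma=-(I-\C_t)\sigma+\alpha\rho^{-\alpha}(I-\C_\eps)\C_t\rho+O(\eps). \]
With \eqref{eq:lin}, this gives \eqref{eq:Z}.

For Sinkhorn weights and $k^{\rm H}$, apply Lemma \ref{l:sink} with $\bar W=\sigma$. By \eqref{eq:heat}, $\mu-\bar\mu=O(h^{s'})$, so $W_t=\sigma+O(h^{s'})$. For $k^{\rm G}$, take $\bar W$ to be the function $W$ just found; then $\mu-\bar\mu=O(\eps)$. In both cases $U=1/KW$, which bounds $|U|_\infty$.

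Return to $k^{\rm H}$. The Sinkhorn equation says $Z_0=0$. So \eqref{eq:lin} and Lemma \ref{l:sink}(a) with $\bar W=1$ give $W=W^\flat+O(h^{2s'})$. Substituting this in \eqref{eq:lin} gives \eqref{eq:Zs}. The identity
\[ (I+\C_\eps)^{-1}=I-\tfrac12\C_\eps-\tfrac12\C_\eps(I+\C_\eps)^{-1}(I-\C_\eps) \]
shows that $(I+\C_\eps)^{-1}$ is uniformly bounded on $\Lip$. Hence \eqref{eq:Zs} and \eqref{eq:heat} give \eqref{eq:Z}.

Finally we estimate in $\Lip$. The function $W^\flat-\sigma=(I+\C_\eps)^{-1}(I-\C_\eps)\sigma$ is $O(h^{s-1})$, and $\C_\eps(W-W^\flat)$ is $O(h^{2s'-1})$. Hence $W_\eps-\sigma$ is $O(h^{s-1})$. The same bound follows for $W-\sigma=\sigma(\sigma-W_\eps)/W_\eps$, and then for $W_t-\sigma$.
\end{proof}

\section{Deterministic convergence of operators}\label{s:det}

We first show that $A$ obeys elliptic estimates uniformly in $\eps$.

\begin{lemma}\label{l:R}
Let $B=\eps^{-1}(P-\C_\eps)$. For a large enough constant $\Lambda$, fixed from now on, the operator $R=(\Lambda+A)^{-1}$ satisfies $R=R_0+RBR_0$, and the following hold.
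\begin{enumerate}[(a)]
\item $\|Pf\|_{X_p}+h\|Af\|_p+\|Bf\|_p\ls\|f\|_{Y_p}$ for $1\le p\le\infty$.
\item $R=\eps S_1+J^{-1}S_2$, where $S_1,S_2$ are uniformly bounded on $L^p$ for $1\le p\le\infty$. In particular $\|RF\|_{Y_p}\ls\|F\|_p$.
\item $\|RF\|_{Y_p}\ls\|F\|_{-1,p}$ for $1<p<\infty$.
\item If $\|F\|_\sharp\le1$, then $\|RF\|_\infty\ls\Gamma$, $\|RF\|_{Y_\infty}\ls h^{1-d}$, $\|F\|_{-1,2}\ls\Gamma^{1/2}$, and $\|F\|_{-1,p'}\ls1$ for $d<p<\infty$.
\end{enumerate}
Parts (b)--(d) also hold for $R_0$.
\end{lemma}

\begin{proof}
(a) By Lemma \ref{l:W}, the kernel $P(x,y)$ of $P$ is $k^{\rm H}+O(hG)$. Both $P$ and $\C_\eps$ preserve constants, so $|Bf|+h|Af|\ls\int G|\partial f|\dd y$. For $x,x'\in B_a$ and $i\ge1$,
\[ h^{i-1}|\nabla^iPf(x)|=h^{i}\Big|\int\nabla^i_xP(x,y)\,\partial f(x',y)\dd y\Big|\ls\int G(x',y)|\partial f(x',y)|\dd y . \]
Average over $x'$ and apply Lemma \ref{l:calc}(c).

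(b) By (a) and Lemma \ref{l:R0}, we can fix $\Lambda$ so that $\|BR_0\|\le\frac12$ on $L^1$ and $L^\infty$, and hence on all $L^p$. Then $R=R_0(I-BR_0)^{-1}$.

(c) The density of $m$ is $\sigma^2(1+O(h))$ with $\sigma$ Lipschitz, so division by it is bounded on $Y_{p'}$. Thus $\|F\|_{W^{-1,p}}+h\|F\|_p\ls\|F\|_{-1,p}$. Since $R_0=\eps\tau I+J^{-1/2}S_0J^{-1/2}$, the claim holds for $R_0$. It holds for $RBR_0$ by (a) and (b).

(d) The first two bounds follow from (b) and \eqref{eq:green}. For the third, let $\tilde F$ be $F$ times the density of $m$. Then $\|\tilde F\|^2_{W^{-1,2}}\ls\|\tilde F\|_1\|J^{-1}\tilde F\|_\infty\ls\Gamma$ and $h\|\tilde F\|_2\ls h^{1-d/2}\ls\Gamma^{1/2}$. The last bound follows from $W^{1,p}\subset L^\infty$ and $h\|F\|_{p'}\le h^{1-d/p}$.
\end{proof}

We will often use Ehrling's inequality: for $2\le p\le\infty$ and $\delta>0$, $\|f\|_p\le\delta\|f\|_{W^{1,p}}+C_\delta\|f\|_2$.

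\begin{lemma}\label{l:stab}
\begin{enumerate}[(a)]
\item If $Au=\lambda u$ with $\lambda\ls1$ and $m(u,u)=1$, then $\|u\|_{X_\infty}\ls1$. Moreover $u=\bar u+O(\eps)$ with $\|\bar u\|_{C^{1,3/4}}\ls1$.
\item For each fixed $i$, $\tilde\lambda_{i,\eps}=\lambda_i+O(h^{3/4})$.
\item If $|\lambda-\lambda_j|\le c$ and $2\le p\le\infty$, then $\|f-\Pi f\|_p\ls\|R(A-\lambda)f\|_p$ for all $f\in L^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $u=(\Lambda+\lambda)Ru=Pu/(1-\eps\lambda)$. Lemma \ref{l:R} gives $\|u\|_{X_\infty}\ls\|u\|_\infty$, and Ehrling's inequality bounds this by a constant. Take $\bar u=(\Lambda+\lambda)J^{-1}S_2u$.

(b) Let $f,g$ be within $O(\eps)$ of functions $\bar f,\bar g$ bounded in $C^{1,3/4}$. Taylor expansion in normal coordinates gives
\begin{equation}\label{eq:taylor}
\int k(x,y)\,\partial f\,\partial g\,\nu(\mathrm dy)=\sigma\nabla\bar f\cdot\nabla\bar g(x)+O(h^{3/4}).
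\end{equation}
Hence
\[ m(Af,g)=\tfrac12\iint k\,\partial f\,\partial g\dd\nu\dd\nu=\tfrac12\int\sigma^2\nabla\bar f\cdot\nabla\bar g+O(h^{3/4}), \]
and $m(f,g)=\int\sigma^2\bar f\bar g+O(h)$. Apply the min--max principle to $A$ on the first $i+1$ eigenfunctions of $\calL$. Then apply it to $\calL$ on the functions $\bar u$ attached to the first $i+1$ eigenfunctions of $A$.

(c) With $F=(A-\lambda)f$, the function $e=f-\Pi f$ satisfies
\begin{equation}\label{eq:e}
e=(\Lambda+\lambda)Re+(I-\Pi)RF .
\end{equation}
By (b) and the spectral theorem, $\|e\|_2\ls\|RF\|_2$. Lemma \ref{l:R}(b) and Ehrling's inequality give $\|Re\|_p\le(\delta+C\eps)\|e\|_p+C_\delta\|e\|_2$. By (a), $\Pi$ is bounded from $L^1$ to $X_\infty$. The claim now follows from \eqref{eq:e}.
\end{proof}

Next we show that eigenfunctions of $\calL$ nearly solve the eigenvalue problem for $A$.

\begin{proposition}\label{p:res}
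Let $\rho\in W^{s,\infty}$, $\lambda=\lambda_j$, and $\phi\in E_j$ with $\|\phi\|_2\ls1$. Then $r=(A-\tilde\lambda)\phi$ satisfies $\|Rr\|_\infty\ls h^{s+1}$. For the kernel $k^{\rm H}$ we also have $\|r\|_\infty\ls h^{s-1}$. For Sinkhorn weights with $k^{\rm H}$, $|m(r,\phi)|\ls h^{2s'}$.
\end{proposition}

\begin{proof}
First take $k=k^{\rm H}$. As in \cite{WR}, let $S_{t,t'}f=\C_{t-t'}(W_{t'}f)/W_t$, so that $P=S_{\eps,0}$. These operators are uniformly bounded on $L^1$ and $L^\infty$. Differentiating $e^{-\lambda t'}S_{t,t'}f$ in $t'$ gives
\begin{equation}\label{eq:duh}
S_{t,0}f-e^{-\lambda t}f=\int_0^te^{-\lambda t'}S_{t,t'}\big((\calL+\lambda)f+\nabla w_{t'}\cdot\nabla f\big)\dd t' .
\end{equation}
In particular $r=-\eps^{-1}\int_0^\eps e^{-\lambda t}S_{\eps,t}(\nabla w_t\cdot\nabla\phi)\dd t$, which is $O(h^{s-1})$.

By the symmetry of the heat kernel, $m(S_{\eps,t}f,g)=\int W_tW_{\eps-t}\,f\,S_{\eps-t,0}g$. By \eqref{eq:duh}, $S_{\eps-t,0}g$ differs from $e^{-\lambda(\eps-t)}g$ by $O(\eps\,n(g))$ in $L^1$, where
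\[ n(g)=\|(\calL+\lambda)g\|_1+h^{s-1}\|\nabla g\|_1 . \]
Symmetrising under $t\mapsto\eps-t$ replaces $W_tW_{\eps-t}\nabla w_t$ by $\frac12\sigma^2\nabla(Z_t/\sigma^2)$. We integrate by parts, using $\nabla\cdot(\sigma^2\nabla\phi)=-2\lambda\sigma^2\phi$, and obtain
\begin{equation}\label{eq:mr}
m(r,g)=\frac{e^{-\lambda\eps}}{2\eps}\int_0^\eps\!\!\int Z_t\,(\nabla g\cdot\nabla\phi-2\lambda g\phi)\dd x\dd t+O\big(h^{s+1}n(g)\big).
\end{equation}

We claim that $|m(r,g)|\ls h^{s+1}\|Jg\|_1$. By density we may take $g$ smooth. With $p=2d$, the kernel bounds on $J^{-1}$ give $\|g\|_{W^{1,p'}}+\|\Delta g\|_1\ls\|Jg\|_1$. This controls $n(g)$ and the remainder in \eqref{eq:Z}. For a term $a\Delta F$ of \eqref{eq:Z}, we have $\int a\,\Delta F\,g\phi=-\int\nabla F\cdot\nabla(ag\phi)$. With $V=a\nabla\phi\in W^{1,p}$, integration by parts also gives
\[ \int\Delta F\;V\cdot\nabla g=\int\Big(-\Delta g\;V\cdot\nabla F+(\nabla\cdot V)\nabla F\cdot\nabla g-\nabla_{\nabla F}V\cdot\nabla g-\nabla_{\nabla g}V\cdot\nabla F\Big). \]
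Both integrals are $O(\|F\|_\Lip\|Jg\|_1)$, which proves the claim. Lemma \ref{l:R}(b) now gives
\[ |m(Rr,f)|=|m(r,\eps S_1f+J^{-1}S_2f)|\ls h^{s+1}\|f\|_1, \]
so $\|Rr\|_\infty\ls h^{s+1}$.

Changing the kernel to $k^{\rm G}$ changes $k(x,y)W(x)W(y)$ by $O(\eps G)$. By Lemma \ref{l:calc}(c), it therefore changes $m((A-\tilde\lambda)\phi,g)$ by $O(\eps\|g\|_{Y_1})$. So the last display, with $s=1$, holds for $k^{\rm G}$ as well.

Finally take Sinkhorn weights and $k^{\rm H}$, and put $g=\phi$ in \eqref{eq:mr}. The remainder is $O(h^{2s})$. By elliptic regularity, $\sigma(|\nabla\phi|^2-2\lambda\phi^2)$ lies in $C^{s'}$ if $1<s'<2$, and in $W^{s',2}$ if $s'\in\{1,2\}$. So $I-\C_t$ maps it to a function that is $O(h^{s'})$ in $L^1$. Insert \eqref{eq:Zs} and move the factor $I-\C_t$ onto it. Since $(I-\C_{\eps-t})W^\flat=O(h^{s'})$, we obtain $|m(r,\phi)|\ls h^{2s'}$.
\end{proof}

\section{Convergence of operators in finite data approximation}\label{s:data}

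From now on $\xi=\mu^M-\mu$ and $\omega_p=\mn\xi_p$. We use Bernstein's inequality in a Hilbert space \cite{Pin}, in its moment form. If $Y_i$ are i.i.d.\ with $\|Y_i\|\le b$ and $\mathbb E\|Y_i\|^2\le v$, then for $n\ge1$,
\begin{equation}\label{eq:bern}
\Big(\mathbb E\Big\|\frac1M\sum_{i=1}^M(Y_i-\mathbb EY_i)\Big\|^n\Big)^{1/n}\le C\Big(\sqrt{\frac{vn}M}+\frac{bn}M\Big),
\end{equation}
with an absolute constant $C$.

\begin{lemma}\label{l:conc}
Let $p<\infty$, $t\ge1$ and $t+\log h^{-1}\le N$. With probability at least $1-e^{-t}$,
\[ \omega_p\ls\sqrt{t/N},\qquad\omega_\infty\ls\sqrt{(t+\log h^{-1})/N}. \]
\end{lemma}

\begin{proof}
Use normal coordinates at $z_a$, rescaled by $h$. The functions $\chi_af$ with $[f]_a\le1$ are then bounded in $W^{d,2}(\mathbb R^d)$. Let $Y_i$ be the point mass at $x^i$ if $x^i\in B_a$, and zero otherwise, viewed in the dual space. Apply \eqref{eq:bern} with $b\ls1$ and $v\ls h^d$. The $L^n(\mathbb P)$ norm of $[\xi]^*_a$ is then $O(\sqrt{n/N}+n/N)$. For $n\ge p$ the same holds for $\omega_p$, by Jensen's inequality. Apply Markov's inequality with $n\asymp t$. For $\omega_\infty$, take $n\asymp t+\log h^{-1}$ and a union bound over the $O(h^{-d})$ indices.
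\end{proof}

In the rest of this section we assume $\omega_\infty\le c$. Put $\theta=\nu^M-\nu$. Its linearisation in $\xi$ is
\[ T\xi=U\xi-\big((I+P)^{-1}[UK(U\xi)]\big)\,\nu\quad\text{(Sinkhorn)},\qquad T\xi=U\xi-\alpha\frac{K\xi}{K\mu}\,\nu\quad\text{(standard)}. \]
The map $T$ is deterministic, is defined on all signed measures, and is bounded for every $\mn\cdot_p$. Write $U^M=U(1+v)$, so that $\theta=U\xi+v\nu+vU\xi$. Lemma \ref{l:sink} with $\bar W=W$, or the formula $1+v=(1+K\xi/K\mu)^{-\alpha}$, gives
\begin{equation}\label{eq:theta}
\mn\theta_p\ls\omega_p,\qquad\mn{\theta-T\xi}_p\ls\omega_{2p}^2\qquad(1\le p\le\infty).
\end{equation}

The derivative of $P$ with respect to $\nu$, in the direction of a measure $\theta'$, is
\[ \dot P[\theta']f=\frac{K(f\theta')-Pf\,K\theta'}{K\nu}. \]
For $|\lambda|\ls1$ we also define
\[ b_\lambda(f,g;\theta',\theta'')=\tfrac12\iint k\,\big\{\partial f\,\partial g-\lambda(fg)(x)-\lambda(fg)(y)\big\}\,\theta'(\mathrm dx)\,\theta''(\mathrm dy). \]
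This is symmetric in $(f,g)$ and in $(\theta',\theta'')$. We have $b_\lambda(f,g;\nu,\nu)=m((A-\lambda)f,g)$, and likewise for $\nu^M$. By Lemma \ref{l:calc}, if $\sum1/p_i\le1$ then
\begin{equation}\label{eq:b}
|b_\lambda(f,g;\theta',\theta'')|\ls\|f\|_{X_{p_1}}\|g\|_{X_{p_2}}\mn{\theta'}_{p_3}\mn{\theta''}_{p_4}.
\end{equation}
No negative power of $h$ appears in \eqref{eq:b}, but $g$ must be smooth. To handle a rough $g$ we split it as $g=\eps Ag+Pg$. This leads to the forms
\begin{align*}
\F(f,g)&=m((P^M-P)f,Ag)-b_\lambda(f,Pg;\theta,\nu+\nu^M),\\
\F_1(f,g)&=m(\dot P[T\xi]f,Ag)-2b_\lambda(f,Pg;T\xi,\nu).
\end{align*}

\begin{proposition}\label{p:F}
Let $1/p=1/p_0+1/p_1$, with all exponents in $[1,\infty]$.
\begin{enumerate}[(a)]
\item We have $|(P^M-P)f|_p^+\ls h\,\omega_{p_0}\|f\|_{X_{p_1}}$, and hence $\|(P^M-P)f\|_{X_p}\ls\omega_{p_0}\|f\|_{X_{p_1}}$. Also $|(P^M-P-\dot P[T\xi])f|_p\ls h\,\omega_{2p}^2\|f\|_{X_\infty}$.
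\item $|\F(f,g)|\ls\omega_{p_0}\|f\|_{X_{p_1}}\|g\|_{Y_{p'}}$ and $|(\F-\F_1)(f,g)|\ls\omega_{2p}^2\|f\|_{X_\infty}\|g\|_{Y_{p'}}$.
\item $\F_1(f,g)=\int\Psi\dd\xi$, where $\Psi$ is determined by $f,g,\lambda$ and $\|\Psi\|_p\ls\|f\|_{X_\infty}\|g\|_{Y_p}$.
\item If $A^Mf=\lambda f$, then $F=(A-\lambda)f$ satisfies $\eps F=(P^M-P)f$ and $m(F,g)=\F(f,g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The numerator of $\dot P[\theta']f$ equals $-h\int k\,\partial f\dd\theta'+(f-Pf)K\theta'$, and $f-Pf=h\int k\,\partial f\dd\nu/K\nu$. So Lemma \ref{l:calc} gives
\begin{equation}\label{eq:Pdot}
|\dot P[\theta']f|_p^+\ls h\mn{\theta'}_{p_0}\|f\|_{X_{p_1}} .
\end{equation}
We have the exact formula $P^M-P=(K\nu/K\nu^M)\dot P[\theta]$, and $|K\nu/K\nu^M-1|^+_p\ls\omega_p$. With \eqref{eq:theta} this proves (a).

Part (b) follows from (a), \eqref{eq:theta}, \eqref{eq:b} and Lemma \ref{l:R}(a). The same estimates bound $|\F_1(f,g)|$ by $C\mn\xi_{p'}\|f\|_{X_\infty}\|g\|_{Y_p}$ for an arbitrary signed measure $\xi$. Letting $\xi$ range over $L^{p'}$ gives (c).

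For (d), $F=(A-A^M)f$. Since $b_\lambda(f,Pg;\nu^M,\nu^M)=0$, we have
\[ m(F,Pg)=b_\lambda(f,Pg;\nu,\nu)=-b_\lambda(f,Pg;\theta,\nu+\nu^M). \]
Now add $m(F,\eps Ag)$.
\end{proof}

\section{Convergence of spectral data}\label{s:spec}

\begin{proof}[Proof of Theorem \ref{t:bias}]
Lemma \ref{l:stab}(c) and Proposition \ref{p:res} give $\|\phi-\Pi\phi\|_\infty\ls h^{s+1}\|\phi\|_2$ for $\phi\in E_j$. The two spaces have equal dimension, so $\Pi$ maps $E_j$ onto $E_{j,\eps}$, and the eigenspace bound follows.

Write a normalised eigenfunction for $\tilde\lambda_{j,\eps}$ as $u=\Pi\phi$ with $\phi\in E_j$. Then $\tilde\lambda_{j,\eps}-\tilde\lambda_j=m(r,u)$. This is $O(\|Rr\|_\infty)=O(h^{s+1})$, which suffices when $s=1$. For Sinkhorn weights with $k^{\rm H}$, Proposition \ref{p:res} gives
\[ |m(r,u)|\ls|m(r,\phi)|+\|r\|_\infty\|u-\phi\|_\infty\ls h^{2s'}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:var}]
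Fix $p=2d$ and write $\omega=\omega_{4p}$. We work on the event of Lemma \ref{l:conc}. If $C_1$ is large, then $\omega_\infty$ is as small as we need, and $\omega^2\ls t/N$. We will intersect a bounded number of further events of probability at least $1-e^{-t}$. Replacing $t$ by $t+C$ compensates for this.

\emph{Step 1: regularity and location.} Let $A^Mu^M=\lambda u^M$ with $\lambda\ls1$, and put $F=(A-\lambda)u^M$. Then
\[ u^M=R\big((\Lambda+\lambda)u^M+F\big),\qquad(1-\eps\lambda)u^M=Pu^M+(P^M-P)u^M . \]
By Lemma \ref{l:R} and Proposition \ref{p:F},
\[ \|u^M\|_{X_{4p}}\ls\|u^M\|_{Y_{4p}}+\omega_\infty\|u^M\|_{X_{4p}}\ls\|u^M\|_{4p}+\omega_\infty\|u^M\|_{X_{4p}} . \]
The left side is finite because $u^M$ is smooth. Absorbing the last term and using Ehrling's inequality gives $\|u^M\|_{X_{4p}}\ls\|u^M\|_2$.

By \eqref{eq:b}, the forms $m^M(f,g)$ and $m^M(A^Mf,g)$ differ from $m(f,g)$ and $m(Af,g)$ by $O(\omega\|f\|_{X_{4p}}\|g\|_{X_{4p}})$. So $m^M$-normalised eigenfunctions are bounded in $X_{4p}$. Apply the min--max principle to $A^M$ on the leading eigenfunctions of $A$, and then to $A$ on those of $A^M$. This gives $|\tilde\lambda^M_{i,\eps}-\tilde\lambda_{i,\eps}|\ls\omega$ for each fixed $i$.

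\emph{Step 2: linearisation.} Now let $u^M\in E^M_{j,\eps}$ be a normalised eigenfunction, and write $u^M=u+e$ with $u=\Pi u^M$. Then $\|u\|_{X_\infty}\ls1$. Proposition \ref{p:F} gives $\|F\|_{-1,2p}\ls\omega$, so $\|RF\|_{Y_{2p}}\ls\omega$. Lemma \ref{l:stab}(c) gives $\|e\|_{2p}\ls\omega$, and then \eqref{eq:e} gives $\|e\|_{Y_{2p}}\ls\omega$. Since $(1-\eps\lambda)e=Pe+(I-\Pi)(P^M-P)u^M$, we conclude that
\begin{equation}\label{eq:eX}
\|e\|_{X_{2p}}\ls\omega .
\end{equation}
Applying Proposition \ref{p:F}(b) to $\F(u,g)+\F(e,g)$ yields
\begin{equation}\label{eq:key}
|m(F,g)-\F_1(u,g)|\ls\omega^2\|g\|_{Y_{p'}} .
\end{equation}
The form $\F_1(u,g)$ is linear in $u$ and affine in $\lambda$. So in estimating it we may take $u$ from a fixed orthonormal basis of $E_{j,\eps}$, and $\lambda\in\{0,1\}$. The function $\Psi$ of Proposition \ref{p:F}(c) is then deterministic.

\emph{Step 3: eigenvalues.} Let $(u_i^M)$ and $(g_l)$ be orthonormal eigenbases of $E^M_{j,\eps}$ and $E_{j,\eps}$. For $g=g_l$, the function $\Psi$ is bounded. So \eqref{eq:key} and \eqref{eq:bern} give, with the required probability,
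\[ |(\tilde\lambda_{l,\eps}-\tilde\lambda^M_{i,\eps})\,m(u_i^M,g_l)|\ls\sqrt{t/M}+t/N . \]
By Step 1 and \eqref{eq:eX}, the matrix $(m(u^M_i,g_l))$ is within $O(\omega)$ of an orthogonal matrix. Expanding its determinant gives a permutation $i\mapsto l(i)$ with $|m(u_i^M,g_{l(i)})|\ge c$ for all $i$. This matches the two sets of eigenvalues within the claimed error. Matching them in increasing order does not increase the largest discrepancy.

\emph{Step 4: eigenfunctions.} By Lemma \ref{l:stab}(c), it suffices to bound $RF=\tau(\eps F+PRF)$ in $L^q$. Proposition \ref{p:F}(a), \eqref{eq:eX} and the embedding $W^{1,p}\subset L^\infty$ give
\[ \|\eps F\|_q\ls\|(P^M-P)u\|_q+\|(P^M-P)e\|_{X_p}\ls h\omega_q+\omega^2 . \]
By Lemma \ref{l:conc}, this is within the claimed bound in every case.

Let $f_x(y)=k(x,y)/(K\nu(x)K\nu(y))$, so that $Pg(x)=m(g,f_x)$ and $\|f_x\|_\sharp\ls1$. By Lemma \ref{l:R}(c) and (d), the norms of $Rf_x$ in $Y_{p'}$, $Y_2$ and $Y_\infty$ are $O(1)$, $O(\Gamma^{1/2})$ and $O(h^{1-d})$. Since $PRF(x)=m(F,Rf_x)$, \eqref{eq:key} gives
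\begin{equation}\label{eq:X}
PRF(x)=\X(x)+O(\omega^2),\quad \X(x)=\int\Psi_x\dd\xi,\quad\|\Psi_x\|_2^2\ls\Gamma,\quad\|\Psi_x\|_\infty\ls h^{1-d}.
\end{equation}
For $n\ls N$ we have $h^{1-d}n/M\ls\sqrt{\Gamma n/M}$. Hence \eqref{eq:bern} gives
\[ (\mathbb E|\X(x)|^n)^{1/n}\ls\sqrt{\Gamma n/M}. \]
If $q<\infty$, Jensen's and Markov's inequalities with $n\asymp t$ give $\|\X\|_q\ls\sqrt{\Gamma t/M}$.

Let $q=\infty$, and write $\delta=\dist(x,y)$. Since $\|f_x-f_y\|_\sharp\ls\min\{1,\delta/h\}$, we have $\|\Psi_x-\Psi_y\|_\infty\ls h^{1-d}\min\{1,\delta/h\}$. So $\X$ is $O(M)$-Lipschitz. A union bound over an $M^{-2}$-net, with $n\asymp t+\log M$, settles the case $d\ge2$.

If $d=1$, then $|Pg(x)-Pg(y)|\ls\delta^{1/2}\|g\|_{Y_2}$. Thus $\|f_x-f_y\|_{-1,2}\ls\delta^{1/2}$, and so $\|\Psi_x-\Psi_y\|_2^2\ls\delta$. Then \eqref{eq:bern} bounds the $L^n(\mathbb P)$ norm of $\X(x)-\X(y)$ by $C\sqrt{\delta n/M}$. Minkowski's inequality and the embedding $W^{1/4,8}\subset L^\infty$ bound the $L^n(\mathbb P)$ norm of $\|\X\|_\infty$ by $C\sqrt{n/M}$ for $8\le n\ls N$. Take $n\asymp t$.

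We have now bounded $\|u_i^M-\Pi u_i^M\|_q$ for each $i$. The functions $\Pi u_i^M$ form a nearly orthonormal basis of $E_{j,\eps}$, so the bound on $d_q$ follows.
\end{proof}

\section{Optimality of the error bounds}\label{s:opt}

We work in the limit of Theorem \ref{t:exp}. Then $\omega_\infty\le c$ with probability tending to one, and $\omega=O_P(N^{-1/2})$. Let $u$ be the normalised $j$th eigenfunction of $A$, with eigenvalue $\lambda$. Scale the $j$th eigenfunction of $A^M$, with eigenvalue $\lambda^M$, so that $u^M=u+e$ and $\Pi e=0$. Let $g$ be a normalised eigenfunction of $A$ of any fixed index, with eigenvalue $\lambda'$.

All the claims can be checked along subsequences. By Lemma \ref{l:stab}(a) and Theorem \ref{t:bias}, we may therefore assume that $\bar u\to\phi$ and $\bar g\to\psi$ in $C^1$, where $\psi$ is an eigenfunction of $\calL$. Put $\Theta_\psi=\nabla\phi\cdot\nabla\psi-2\lambda_j\phi\psi$.

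\begin{proposition}\label{p:second}
The quantity $\mathcal Q=(\lambda^M-\lambda)m^M(u^M,g)+(\lambda-\lambda')m^M(e,g)$ satisfies
\[ \mathcal Q=(1-\alpha)\int\rho^{1-2\alpha}\Theta_\psi\dd\xi+o_P(M^{-1/2})+O_P(N^{-1}). \]
On the flat torus with $k^{\rm H}$, the last term is
\[ \frac1{2N}\int\rho^{1-2\alpha}(\gamma'\Theta_\psi-\gamma\nabla\phi\cdot\nabla\psi)\dd x+o_P(N^{-1}). \]
\end{proposition}

\begin{proof}
\emph{Step 1: the linear term.} Rearranging $b_{\lambda^M}(u^M,g;\nu^M,\nu^M)=0$ gives
\[ \mathcal Q=b_\lambda(u,g;\nu^M,\nu^M)+b_{\lambda'}(e,g;\nu^M,\nu^M). \]
Both terms vanish if $\nu^M$ is replaced by $\nu$. So \eqref{eq:theta}, \eqref{eq:b} and \eqref{eq:eX} give
\begin{equation}\label{eq:Q}
\mathcal Q=\int\Phi\dd\theta+b_\lambda(u,g;T\xi,T\xi)+2b_{\lambda'}(e,g;T\xi,\nu)+O(\omega^3),
\end{equation}
where $\Phi(x)=2b_\lambda(u,g;\delta_x,\nu)$. We have $|\Phi|_\infty\ls1$, and $\Phi\to\sigma\Theta_\psi$ uniformly by \eqref{eq:taylor}.

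The adjoint of $T$ is $T^*f=(I+P)^{-1}(Uf)$ for Sinkhorn weights, and $T^*f=Uf-\alpha K(f\nu/K\mu)$ for standard weights. In both cases $T^*\Phi\to(1-\alpha)\rho^{1-2\alpha}\Theta_\psi$ uniformly. Since $T^*\Phi$ is deterministic and $\mathcal Q=\int T^*\Phi\dd\xi+O(\omega^2)$, the first claim follows.

\emph{Step 2: the quadratic term.} We have $\theta=T\xi+T_2(\xi)+O(\omega^3)$ in $\mn\cdot_1$, with $T_2$ as follows. For standard weights, with $y=K\xi/K\mu$,
\[ T_2(\xi)=-\alpha yU\xi+\tfrac12\alpha(\alpha+1)y^2\nu . \]
For Sinkhorn weights, $T$ inverts the map $\theta\mapsto\theta K\nu+\nu K\theta$. So the equation $\nu^MK\nu^M=\mu^M$ reads $\theta=T(\xi-\theta K\theta)$, and $T_2(\xi)=-T(T\xi\cdot KT\xi)$.

For any signed measure $\xi$, put $D_g[\xi]=\eps^{-1}\dot P[T\xi]g$, and similarly $D_u[\xi]$. Differentiating $b_{\lambda'}(g,f;\nu,\nu)=m((A-\lambda')g,f)$ with respect to $\nu$ gives
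\[ 2b_{\lambda'}(g,f;T\xi,\nu)=-m(D_g,f). \]
Hence $\F_1(g,f)=m(D_g,f)$ when the parameter of $\F_1$ is $\lambda'$. This implies
\begin{equation}\label{eq:D}
\|D_g[\xi]\|_{-1,p_0}\ls\mn\xi_{p_0}\qquad(1\le p_0\le\infty),
\end{equation}
and the same holds for $u$. Since $|\lambda^M-\lambda|\ls\omega$, \eqref{eq:key} becomes $\|F-D_u\|_{-1,p}\ls\omega^2$. Also, by \eqref{eq:X} and \eqref{eq:Pdot},
\begin{equation}\label{eq:RD}
RD_u(z)=\int\tilde\Psi_z\dd\xi,\qquad\tilde\Psi_z(x)=RD_u[\delta_x](z),\qquad\|\tilde\Psi_z\|_2^2\ls\Gamma .
\end{equation}
So $\|RD_u\|_2$, and likewise $\|RD_g\|_2$, is $O_P(\sqrt{\Gamma/M})=o_P(N^{-1/2})$. By Lemma \ref{l:stab}(c) and \eqref{eq:e}, $e=RD_u+o_P(N^{-1/2})$ in $Y_2$. Moreover
\[ m(D_g,(R-R_0)D_u)=m(RD_g,BR_0D_u)=o_P(N^{-1}). \]
Thus \eqref{eq:Q} reads $\mathcal Q=\int T^*\Phi\dd\xi+Q(\xi,\xi)+o_P(N^{-1})$, where $Q$ is the deterministic symmetric bilinear form with
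\begin{equation}\label{eq:QQ}
Q(\xi,\xi)=\int\Phi\dd T_2(\xi)+b_\lambda(u,g;T\xi,T\xi)-m(D_g[\xi],R_0D_u[\xi]).
\end{equation}

\emph{Step 3: concentration.} We have $|Q(\xi,\xi')|\ls\mn\xi_2\mn{\xi'}_2$ and $\mn{\delta_x}_2\ls h^{-d/2}$. Hence $\tilde Q(x,y)=Q(\delta_x-\mu,\delta_y-\mu)$ is $O(h^{-d})$. Testing against $L^2$ functions gives $\|\tilde Q(x,\cdot)\|_2^2\ls h^{-d}$.

Now $Q(\xi,\xi)=M^{-2}\sum_{i,l}\tilde Q(x^i,x^l)$. The off-diagonal part is a degenerate $U$-statistic with variance $O(h^dN^{-2})$. The diagonal part has variance $O(M^{-1}N^{-2})$. Therefore
\[ N\,Q(\xi,\xi)=\int h^dQ(\delta_x,\delta_x)\,\mu(\mathrm dx)+o_P(1). \]
The integrand is bounded, so it remains to find its pointwise limit.

\emph{Step 4: the diagonal on the torus.} Let $\zeta$ be the measure on $\mathbb R^d$ with Fourier transform $\hat\zeta$. It is a point mass plus a Schwartz function. Let $\zeta_x$ be its image on the torus under $y\mapsto x+hy$. Since $P-\C_\eps=O(h)$ on $L^1$, the formulas for $T$ give
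\[ T\delta_x=(\sigma/\rho)(x)\,\zeta_x+O(h)\quad\text{in total variation}. \]
Lifting to $\mathbb R^d$, Lemma \ref{l:stab}(a) gives
\[ u(y)-Pu(z)=\nabla\bar u(x)\cdot(y-z)+O\big(\eps+|y-z|(|y-x|+|y-z|)^{3/4}\big). \]
Insert both in the definition of $\dot P$. We obtain $\|D_u[\delta_x]\|_\sharp\ls h^{-1}$ and
\begin{equation}\label{eq:D0}
\big\|D_u[\delta_x]-\rho(x)^{-1}\nabla\bar u(x)\cdot\nabla\C_\eps\zeta_x\big\|_\sharp\ls h^{-1/4},
\end{equation}
and likewise for $g$. By Lemma \ref{l:R}(d), this error is $O(\Gamma^{1/2}h^{-1/4})=o(h^{-d/2})$ in $\|\cdot\|_{-1,2}$. The same bound covers replacing the density of $m$ by $\sigma(x)^2$ in the last term of \eqref{eq:QQ}.

So we may freeze all coefficients at $x$ and apply Parseval's identity. Write $\int^*$ for $(2\pi)^{-d}\int\mathrm d\eta$. After multiplication by $h^d(\rho/\sigma)^2(x)$, the three terms of \eqref{eq:QQ} at $\xi=\delta_x$ converge to
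\[ \gamma''\Theta_\psi,\qquad\frac12\int^*\hat\zeta^2\hat k\,\big(\Theta_\psi-\eta_1^2\nabla\phi\cdot\nabla\psi\big),\qquad-\nabla\phi\cdot\nabla\psi\int^*\frac{\eta_1^2\hat\zeta^2\hat k^2}{1-\hat k}. \]
Here $\gamma''=-\frac12\int^*\hat\zeta^2\hat k$ for Sinkhorn weights, and $\gamma''=\int^*(-\alpha\hat k+\frac12\alpha(\alpha+1)\hat k^2)$ for standard weights. For the second limit we used that $y_iy_l$ times the standard Gaussian has Fourier transform $(\delta_{il}-\eta_i\eta_l)\hat k$. For the third we used that $R_0$ has symbol $\eps/(\eps\Lambda+1-\hat k)$ at frequency $\eta/h$.

Since $\gamma'=2\gamma''+\int^*\hat\zeta^2\hat k$, the three limits add up to $\frac12(\gamma'\Theta_\psi-\gamma\nabla\phi\cdot\nabla\psi)$. Multiplying by $(\sigma/\rho)^2$ and integrating against $\mu$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exp}]
Take $g=u$ in Proposition \ref{p:second}, and use $m^M(u^M,u)=1+O(\omega)$. The summands have mean zero because $\int\sigma^2\Theta\dd x=0$.
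\end{proof}

For the remaining lower bounds we use the classical mixture argument of minimax theory \cite[Chapter 2]{Tsy}.

\begin{lemma}\label{l:mix}
Let $\rho_1,\dots,\rho_n$ be probability densities such that the functions $\rho_i-\rho$ have disjoint supports and $M\int(\rho_i-\rho)^2/\rho\le\frac12\log n$. Then $\frac1n\sum_i\rho_i^{\otimes M}$ is within $n^{-1/4}$ of $\rho^{\otimes M}$ in total variation.
\end{lemma}

\begin{proof}
Under $\rho^{\otimes M}$, the $n$ likelihood ratios have mean one, are uncorrelated, and have second moments at most $n^{1/2}$. So their average has variance at most $n^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:low}(a)]
The upper bound is Theorem \ref{t:var}. Since $\|e\|_\infty\ls d_\infty(E^M_{j,\eps},E_{j,\eps})$, it suffices to bound $\|e\|_\infty$ from below. If $g$ is orthogonal to $u$, then $m^M(u^M,g)=O(\omega)$. So Proposition \ref{p:second} gives
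\begin{equation}\label{eq:low}
C\|e\|_\infty\ge\Big|\frac12\int\Theta_\psi\dd\xi-\frac\gamma{2N}\int\nabla\phi\cdot\nabla\psi\dd x\Big|-o_P(M^{-1/2}+N^{-1}).
\end{equation}
Along a subsequence, one of the following three cases holds.

\emph{Case 1: $M^{-1/2}=o(N^{-1})$ and $\sqrt{\Gamma\,(1+\ell)/M}=O(N^{-1})$.} We claim that $\int\nabla\phi\cdot\nabla\psi\dd x\ne0$ for some eigenfunction $\psi$ whose eigenvalue differs from $\lambda_j$. If not, $\Delta\phi/\rho$ is orthogonal in $L^2(\mu)$ to all of them. Then $-\Delta\phi=\kappa\rho\phi$ for some $\kappa>0$. Put $Z=\kappa\rho-2\lambda_j$. The equation $\calL\phi=-\lambda_j\phi$ becomes $\nabla Z\cdot\nabla\phi=\kappa\rho Z\phi$. Testing $-\Delta\phi=\kappa\rho\phi$ against $Z^2\phi$ gives
\[ \int Z^2\big(|\nabla\phi|^2+\kappa\rho\phi^2\big)\dd x=0 . \]
Thus $Z\phi=0$ and $-\Delta\phi=2\lambda_j\phi$. So $\phi$ is a trigonometric polynomial, and $Z$ vanishes on a dense set. This makes $\rho$ constant, a contradiction.

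Orthonormal eigenbases of $A$ converge along subsequences to orthonormal bases of each eigenspace of $\calL$. So we can choose $g$ whose limit $\psi$ satisfies the claim. Then \eqref{eq:low} gives $\|e\|_\infty\ge c/N$ with probability tending to one.

\emph{Case 2: $d=1$ and $N^{-1}=O(M^{-1/2})$.} Take $g=\psi=1$ in \eqref{eq:low}, and apply the central limit theorem to $\int\phi\dd\xi$.

\emph{Case 3: $d\ge2$ and $N^{-1}=o(\sqrt{\Gamma\log M/M})$.} Here $N\gg(h\log M)^{-2}\gg\log M$. From $\|F-D_u\|_{-1,p}\ls\omega^2$ and Proposition \ref{p:F}(a) we get $\|R(F-D_u)\|_\infty\ls\omega^2+h\omega_\infty^2=O_P(N^{-1})$. Also $\|\Pi RF\|_\infty\ls|\lambda^M-\lambda|$. So \eqref{eq:e} gives
\[ \|RD_u\|_\infty\ls\|e\|_\infty+O_P(M^{-1/2}+N^{-1}). \]
It remains to show that $\|RD_u\|_\infty\gtrsim\sqrt{\Gamma\log M/M}$ with probability tending to one.

Let $H=R_0\C_\eps\zeta_0$. Lemma \ref{l:R} and \eqref{eq:D} with $p_0'=4d$ give $\|BR_0D_u[\delta_x]\|_\sharp\ls h^{-1/4}$. So \eqref{eq:D0} and Lemma \ref{l:R}(d) show that
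\begin{equation}\label{eq:Psi}
\tilde\Psi_z(x)=\rho(x)^{-1}\nabla\bar u(x)\cdot\nabla H(z-x)+O(h^{-1/4}\Gamma).
\end{equation}
The Fourier coefficients of $H$ are positive, and at frequencies $0<|\eta|\le1/h$ they are of order $|\eta|^{-2}$. Beyond that they have Gaussian decay. Hence $\|\nabla H\|_\infty\ls h^{1-d}$ and $\|\nabla H\|_2^2\ls\Gamma$.

Put $\delta=h^{1-1/d}$. Take a non-zero smooth function $\chi$, supported in the unit ball, with non-negative Fourier transform. The function
\[ f=\sum_{h\le2^{-n}\le\delta}2^{n(d-2)}\chi(2^n\,\cdot) \]
is supported in $B(0,\delta)$. It satisfies $\|\nabla f\|_2^2\ls\Gamma$ and, by Parseval's identity, $\int\nabla H\cdot\nabla f\gtrsim\Gamma$. So $\int_{B(0,\delta)}|\nabla H|^2\asymp\Gamma$.

After relabelling coordinates, there is a ball on which $|\partial\phi/\partial x_1|\ge c$. Let $\beta$ equal $\partial H/\partial x_1$ on $B(0,\delta)$ and zero elsewhere. By the symmetries of $H$, we have $\int\beta=0$ and $\|\beta\|_2^2\asymp\Gamma$, and $\beta$ is orthogonal to the other partial derivatives of $H$. Choose $n\asymp\delta^{-d}$ disjoint balls $B(z_i,\delta)$ in that ball, and set
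\[ \rho_i=\rho+\kappa\beta(z_i-\cdot),\qquad\kappa=c\sqrt{\log M/(M\Gamma)} . \]
These are densities, since $\kappa\|\beta\|_\infty\ls\sqrt{\log M/N}\to0$. As $\log n\gtrsim\log M$, Lemma \ref{l:mix} applies when $c$ is small.

Suppose the sample is drawn from $\rho_i$. By \eqref{eq:Psi} and $h^{-1/4}\Gamma^{1/2}\delta^{d/2}\to0$, the statistic $\int\tilde\Psi_{z_i}\dd(\mu^M-\mu)$ has mean of exact order $\kappa\Gamma$. By \eqref{eq:RD}, its standard deviation is $O(\sqrt{\Gamma/M})=o(\kappa\Gamma)$. So under the mixture,
\[ \max_i\Big|\int\tilde\Psi_{z_i}\dd(\mu^M-\mu)\Big|\gtrsim\sqrt{\Gamma\log M/M} \]
with probability tending to one. By Lemma \ref{l:mix}, the same holds under $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:low}(b)]
Put $\delta=(\log M/M)^{1/(2s+d)}$, and choose $n\asymp\delta^{-d}$ disjoint balls $B(z_i,\delta)$ on which $|\partial\phi/\partial x_1|\ge c$. Let $\chi_i=\chi((\cdot-z_i)/\delta)$ for a non-zero smooth radial $\chi$ supported in the unit ball. Set
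\[ \rho_i=\rho+c\,\delta^{s+1}\,\partial\chi_i/\partial x_1 . \]
For small $c$, these densities lie in $\mathcal U$ and satisfy the hypothesis of Lemma \ref{l:mix}.

By the min--max principle, the $j$th eigenvalue for $\rho_i$ is $\lambda_j+O(\delta^s)$. The normalised eigenfunctions $\phi_i$ are bounded in $C^{1,3/4}$. With suitable signs they therefore converge to $\phi$ in $C^1$, uniformly in $i$.

Let $\kappa\phi$ be a best uniform approximation to $\phi_i$ among multiples of $\phi$, and put $\Delta_i=\|\phi_i-\kappa\phi\|_\infty$. Test the equations for $\phi_i$ and $\kappa\phi$ against $\chi_i$, and subtract:
\[ \int(\rho_i-\rho)\nabla\phi_i\cdot\nabla\chi_i=\int(\phi_i-\kappa\phi)\,\nabla\cdot(\rho\nabla\chi_i)+O\big(\delta^d(\delta^s+\Delta_i)\big). \]
The left side has exact order $\delta^{s+d-1}$. The right side is $O(\delta^{d-2}\Delta_i+\delta^{s+d})$. Hence $\Delta_i\gtrsim\delta^{s+1}$.

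Suppose an estimator had error below a small multiple of $\delta^{s+1}$, with probability above $\frac23$, under $\rho$ and under every $\rho_i$. It would then distinguish $\rho^{\otimes M}$ from the mixture, contradicting Lemma \ref{l:mix}.
\end{proof}

\end{document}
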